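# A short proof of Clarke's dual fan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clarke showed that the mirror constructions of Greene–Plesser, Berglund–Hübsch–Krawitz, Batyrev–Borisov, Givental and Hori–Vafa are all described by dual fans. We give a short proof that uses only textbook toric geometry. The theorem reduces to two inclusions of finite sets. For complete intersections, these follow from two identities for the support functions of the section polytopes.

## 1. Introduction

### The theorem

Let $M,N$ be dual lattices. Fans $\Sigma$ in $N$ and $\Sigma'$ in $M$ are *dual* if $\langle m,n\rangle\ge0$ for all $m\in|\Sigma'|$ and $n\in|\Sigma|$. Let $R\subset N$ and $R'\subset M$ be their sets of ray generators. Put
$$C(\Sigma')=\operatorname{Spec}\mathbb Z[c_m]_{m\in R'},\qquad W(\Sigma')=\sum_{m\in R'}c_m\chi^m .$$
Then $W(\Sigma')$ is a function on $\mathbf X(\Sigma)\times C(\Sigma')$, where $\mathbf X(\Sigma)$ is the toric scheme of $\Sigma$. Define $C(\Sigma)$ and $W(\Sigma)$ symmetrically.

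Following Clarke [C1], attach to each member of a mirror pair a toric variety $X$, with fan $\Sigma_X$, and a finite set $\Xi$ of regular characters on $X$.

* For a Landau–Ginzburg model $W\colon X\to\mathbb A^1$, the set $\Xi$ consists of the characters occurring in $W$.
* For the zero locus of a section of $\mathcal V=\bigoplus\mathcal L_i$ on a toric variety $Y$, take $X=\underline{\operatorname{Spec}}\operatorname{Sym}\mathcal V$. The set $\Xi$ consists of the characters lying in $H^0(Y,\mathcal V)$.

The *auxiliary model* of the member is $\mathbf W=\sum_{m\in\Xi}\gamma_m\chi^m$ on $\mathbf X(\Sigma_X)\times\Gamma$, where $\Gamma=\operatorname{Spec}\mathbb Z[\gamma_m]_{m\in\Xi}$. Primes denote the same objects for the other member.

**Theorem** ([C1, Theorem 1.1]). *For a mirror pair of Batyrev–Borisov, Berglund–Hübsch–Krawitz (BHK), Greene–Plesser, Givental or Hori–Vafa type, the character lattices of $X$ and $X'$ are dual in such a way that:*

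1. *$\Sigma_X$ and $\Sigma_{X'}$ are dual fans.*
2. *There are inclusions of coordinate subspaces $C(\Sigma_{X'})\to\Gamma$ and $C(\Sigma_X)\to\Gamma'$ along which $\mathbf W$ and $\mathbf W'$ pull back to $W(\Sigma_{X'})$ and $W(\Sigma_X)$.*
3. *If the primed member is a Landau–Ginzburg model, then $C(\Sigma_X)\to\Gamma'$ is an isomorphism. The same holds with the members exchanged.*

The constructions are recalled in Sections 4–7.

One point in the statement needs care. Ray generators are defined in [C1] to be primitive, but its BHK section uses the images of the standard basis vectors, which need not be primitive. We prove the BHK case with those generators for every pair. With primitive generators, the statement holds exactly when the two choices agree (Remark 8.1). So each reading is proved wherever it is true.

### Previous work

The only proof of the whole theorem that I know is Clarke's [C1]. An earlier comparison of the constructions, in a different language, is [C2]. The proof in [C1] first develops quotient fans and the full fan of a split bundle, and then treats each construction separately:

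* Greene–Plesser is checked for the quintic by a lattice computation.
* Batyrev–Borisov is derived from the duality theorem for nef-partitions, $(\sum\Delta_i)^*=\operatorname{conv}(\bigcup\nabla_j)$, quoted from [BN, Proposition 3.18].
* Givental's mirror is identified through block matrices and an exact sequence of tori.

Harder and Lee [HL] extend dual fans to stacks. They treat BHK pairs and nef-partitions in that setting, taking Borisov's duality [Bo1] as input.

Several ideas used below are known. The cone $K$ of Section 3 is the Cayley cone of [BB]. Its duality with the support of the bundle's fan appears in [FK], and its facets are compared with those of the Minkowski sum in [BN, Theorem 2.6]. The passage from a splitting to polytopes follows [BN, Proposition 2.3]. The lattice form of BHK duality is in [Bo2] and [C1]. Batyrev [Ba] observed that polar duality contains the Greene–Plesser construction. Mirror symmetry is viewed as an exchange of two point sets in [C2], [Bo2] and [AP].

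### What is new

The contribution is a shorter proof, in which one lemma handles every construction involving a complete intersection. An explicit supporting functional, identity (4) below, replaces the duality theorem for nef-partitions. Only the rays of the bundle's fan are computed. Quotient fans are not used, and the quintic needs no separate verification.

The proof also covers more than [C1] does:

* all Greene–Plesser pairs of Fermat hypersurfaces;
* Gorenstein cones whose monoids of lattice points need not be generated in degree one;
* Givental's construction without projectivity or any condition on the canonical class.

### Standard facts

We compute fans over $\mathbb C$. The primitive generator $u_\rho$ of a ray gives the order of vanishing of characters along the invariant divisor $D_\rho$. For a polytope $\Delta$, put $h_\Delta(n)=-\min_{m\in\Delta}\langle m,n\rangle$.

Let $Y$ be a complete toric variety with lattices $M_Y,N_Y$. We use the following facts from [CLS, Chapters 4, 6, 7 and 12].

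* **(T1)** The basepoint free invariant Cartier divisors on $Y$ are the divisors $\sum h_\Delta(u_\rho)D_\rho$, where $\Delta$ is a lattice polytope and $h_\Delta$ is linear on each cone of $\Sigma_Y$. The global sections have basis $\chi^m$, for $m\in\Delta\cap M_Y$.
* **(T2)** If $\Delta=\sum\Delta_i$, then $h_\Delta=\sum h_{\Delta_i}$, and each $h_{\Delta_i}$ is linear on the cones of the normal fan of $\Delta$.
* **(T3)** The toric variety of a lattice polytope, with its line bundle, is $(\operatorname{Proj}A,\mathcal O(1))$, where $A$ is the monoid algebra of the cone over the polytope.
* **(T4)** The sequence $0\to M_Y\to\mathbb Z^{\Sigma_Y(1)}\to\operatorname{Cl}Y\to0$ is exact. If $Y$ is smooth, then $\operatorname{Cl}Y=H^2(Y,\mathbb Z)$ is free.

## 2. Reduction to two inclusions

It suffices to prove
$$R'\subseteq\Xi\quad\text{and}\quad R\subseteq\Xi', \tag{$*$}$$
with equality whenever the right-hand side comes from a Landau–Ginzburg model.

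Indeed, the characters in $\Xi$ are regular on $X$, so they are nonnegative on $R$. Thus $R'\subseteq\Xi$ gives (1). For (2), send $\gamma_m$ to $c_m$ if $m\in R'$ and to $0$ otherwise, and do the same on the other side. Equality in $(*)$ gives (3).

We will obtain inclusions from the following observation. An *edge* of a cone is a one-dimensional face.

**Edge principle.** *Suppose a cone is generated by a finite set $S$ of lattice points on which some integral linear form equals $1$. Then the primitive generator of every edge lies in $S$.*

This holds because every edge contains an element of $S$, and every element of $S$ is primitive.

## 3. Split bundles

Let $Y$ be a complete toric variety and let $\mathcal L_i=\mathcal O(D_i)$, for $1\le i\le r$, be basepoint free. Let $\Delta_i$ be the polytope of the invariant divisor $D_i$. Write $h_i=h_{\Delta_i}$ and $h=(h_1,\dots,h_r)$.

The rational section $\tau_i$ of $\mathcal L_i$ with divisor $D_i$ is a rational function on $X=\underline{\operatorname{Spec}}\operatorname{Sym}\bigoplus\mathcal L_i$. The characters of $X$ are the functions $\chi^m\prod\tau_i^{s_i}$. So the lattices of $X$ are
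$$M=M_Y\oplus\mathbb Z^r,\qquad N=N_Y\oplus\mathbb Z^r .$$
Let $e_i\in M$ and $f_i\in N$ be the standard basis vectors of the two summands $\mathbb Z^r$.

The invariant prime divisors of $X$ are the preimages of the $D_\rho$ and the $r$ coordinate subbundles of corank one. Along these, $\chi^m\prod\tau_i^{s_i}$ has order $\langle m,u_\rho\rangle+\sum s_ih_i(u_\rho)$ and $s_i$ respectively. Writing $\hat u_\rho=(u_\rho,h(u_\rho))$ and using (T1), we get
$$R=\{\hat u_\rho\}_\rho\cup\{f_1,\dots,f_r\},\qquad \Xi=\bigcup_i\big((\Delta_i\cap M_Y)+e_i\big). \tag{1}$$

Let $K=\operatorname{cone}(\Xi)$. By the definition of $h_i$,
$$K^\vee=\{(n,t): t_i\ge h_i(n)\text{ for all }i\}. \tag{2}$$

**Lemma.**

**(a)** *$R$ generates the cone $K^\vee$. If $Y$ is smooth, $R$ generates the monoid $K^\vee\cap N$.*

**(b)** *If $\Sigma_Y$ is the normal fan of $\Delta=\sum\Delta_i$, then each $\hat u_\rho$ spans an edge of $K^\vee$.*

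*Proof.* (a) By (2), $R\subset K^\vee$. Given $(n,t)\in K^\vee$, choose a cone of $\Sigma_Y$ containing $n$. Write $n=\sum\alpha_\rho u_\rho$ over the rays of that cone, with $\alpha_\rho\ge0$. Since $h$ is linear on the cone,
$$(n,t)=\sum_\rho\alpha_\rho\hat u_\rho+\sum_i\big(t_i-h_i(n)\big)f_i. \tag{3}$$
All coefficients are nonnegative. They are integers if $Y$ is smooth and $(n,t)\in N$.

(b) Choose $m$ in the relative interior of the facet of $\Delta$ with inner normal $u_\rho$. By (T2),
$$\Big\langle m+\sum_i e_i,\ (n,t)\Big\rangle=\big(\langle m,n\rangle+h_\Delta(n)\big)+\sum_i\big(t_i-h_i(n)\big). \tag{4}$$
On $K^\vee$ every bracket on the right is nonnegative. The first vanishes exactly when $n$ attains its minimum on $\Delta$ at $m$, that is, when $n\in\rho$. The others all vanish exactly when $t=h(n)$. So this linear form cuts out the face $\mathbb R_{\ge0}\hat u_\rho$ of $K^\vee$. ∎

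## 4. Batyrev–Borisov

**The construction** [BB]. The input is a pair of dual full-dimensional rational polyhedral cones $K\subset M_{\mathbb R}$ and $K^\vee\subset N_{\mathbb R}$ that are *reflexive Gorenstein*. This means that, for some $\ell\in M$ and $\ell^\vee\in N$, they are generated respectively by
$$S=\{x\in K\cap M:\langle x,\ell^\vee\rangle=1\},\qquad S'=\{y\in K^\vee\cap N:\langle\ell,y\rangle=1\}.$$
Put $r=\langle\ell,\ell^\vee\rangle$. One is also given *complete splittings* $\ell=e_1+\dots+e_r$ and $\ell^\vee=f_1+\dots+f_r$ into nonzero lattice points of $K$ and $K^\vee$. (In [C1], $S$ and $S'$ must generate the monoids of lattice points. That is a special case, in which splittings always exist.)

The $r\times r$ matrix $\langle e_i,f_j\rangle$ has nonnegative integer entries with total $r$. Its row sums $\langle e_i,\ell^\vee\rangle$ and column sums $\langle\ell,f_j\rangle$ are positive. It is therefore a permutation matrix, and we renumber to make it the identity. Then
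$$M=M_Y\oplus\bigoplus\mathbb Ze_i,\qquad N=N_Y\oplus\bigoplus\mathbb Zf_i,$$
where $M_Y=\{f_1,\dots,f_r\}^\perp$ and $N_Y=\{e_1,\dots,e_r\}^\perp$. Define
$$\Delta_i=\{m\in (M_Y)_{\mathbb R}:m+e_i\in K\},\qquad \nabla_i=\{n\in (N_Y)_{\mathbb R}:n+f_i\in K^\vee\}.$$

For $x\in S$, the nonnegative integers $\langle x,f_j\rangle$ sum to $1$. Hence $S=\bigcup_i((\Delta_i\cap M_Y)+e_i)$. Since $S$ generates $K$, each $\Delta_i$ is the convex hull of its lattice points. The $\Delta_i$ contain $0$ and together span $(M_Y)_{\mathbb R}$, so $\Delta=\sum\Delta_i$ is full-dimensional.

The first member of the pair lies in the toric variety $Y$ of the normal fan of $\Delta$. Its bundles $\mathcal L_i$ are those of the polytopes $\Delta_i$, given by (T1) and (T2). The second member is built in the same way from the $\nabla_i$. We are thus in the setting of Section 3, with $\Xi=S$ and $\Xi'=S'$.

**Proof of $(*)$.** Each $f_i$ lies in $S'$, because $\langle\ell,f_i\rangle=1$. Each $\hat u_\rho$ is primitive and, by Lemma (b), spans an edge of $K^\vee=\operatorname{cone}(S')$. By the edge principle it lies in $S'$. So $R\subseteq\Xi'$, and by symmetry $R'\subseteq\Xi$. ∎

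In [C1] the bundles are given by the divisors $\sum_{u_\rho\in\nabla_i}D_\rho$. These are our $D_i$. Indeed, $\hat u_\rho\in S'$ means that $\hat u_\rho=u_\rho+f_j$ for one $j$. Then $h_i(u_\rho)=\delta_{ij}$, while (2) shows that $u_\rho\in\nabla_i$ exactly when $i=j$.

Borisov's nef-partitions [Bo1], and for $r=1$ Batyrev's reflexive polytopes [Ba], are included. There $Y$ is Fano and the $D_i$ are effective with $\sum D_i=\sum D_\rho$. So $\sum e_i$ equals $1$ on $R$, and $\sum f_i$ equals $1$ on $\Xi$. By Lemma (a), this is an input of the above kind.

## 5. Berglund–Hübsch–Krawitz

**The construction** [BH], [Kr]. Let $P=(p_{ij})$ be a $d\times d$ matrix of nonnegative integers with $\det P\ne0$ and columns $b_1,\dots,b_d$. Let $G\subset(\mathbb C^\times)^d$ be a group fixing each monomial $x^{b_j}$.

Let $M\subseteq\mathbb Z^d$ be the lattice of exponents of $G$-invariant Laurent monomials, and let $N$ be its dual. Let $a_i\in N$ be the $i$-th coordinate function, so that $\langle b_j,a_i\rangle=p_{ij}$.

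For $\nu\in N$, put $\chi^\nu=\prod_jy_j^{\langle b_j,\nu\rangle}$. This embeds $N$ with finite index in the group of Laurent monomials in $y$. The dual group $G^T$ consists of the diagonal matrices fixing every $\chi^\nu$. By duality for finite abelian groups, the $\chi^\nu$ are exactly the $G^T$-invariant Laurent monomials. The mirror pair is
$$W=\sum_j\prod_ix_i^{p_{ij}}=\sum_j\chi^{b_j}\ \text{ on }X=\mathbb C^d/G,$$
$$W'=\sum_i\prod_jy_j^{p_{ij}}=\sum_i\chi^{a_i}\ \text{ on }X'=\mathbb C^d/G^T.$$

**Proof of $(*)$.** For $m\in M$, the monomial $x^m$ is a polynomial exactly when all $\langle m,a_i\rangle\ge0$. So $X$ is the affine toric variety of the simplicial cone on the $a_i$. In the same way, $X'$ is that of the simplicial cone on the $b_j$. These generators are the images of the standard basis vectors. Hence $R=\{a_i\}=\Xi'$ and $R'=\{b_j\}=\Xi$. ∎

## 6. Greene–Plesser

**The construction** [GP]. In Section 5, take $P=\operatorname{diag}(k_1,\dots,k_d)$ with $\sum1/k_i=1$. Suppose that $G\subset SL_d$ and that $G$ contains $J=(e^{2\pi\sqrt{-1}/k_i})_i$. Give $x_i$ and $y_i$ degree $1/k_i$. The members of the pair are hypersurfaces cut out by sections of $\mathcal O(1)$ in
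$$Y=\operatorname{Proj}\mathbb C[x]^G\qquad\text{and}\qquad Y'=\operatorname{Proj}\mathbb C[y]^{G^T}.$$

**Proof of $(*)$.** The cone $K=\operatorname{cone}(b_j)$ is the positive orthant, so $K^\vee=\operatorname{cone}(a_i)$. The two invariant rings are therefore $\mathbb C[K\cap M]$ and $\mathbb C[K^\vee\cap N]$.

They are graded by $\ell^\vee=\sum a_i/k_i$ and $\ell=\sum b_j/k_j=(1,\dots,1)$ respectively. We have $\ell^\vee\in N$ because $J\in G$, and $\ell\in M$ because $G\subset SL_d$. Moreover
$$\langle b_j,\ell^\vee\rangle=\langle\ell,a_i\rangle=\langle\ell,\ell^\vee\rangle=1 .$$
By (T3), the pair is the Batyrev–Borisov pair of $K$ with $r=1$, and Section 4 applies. ∎

The quintic of [C1] is the case $d=k_i=5$ and $G=\langle J\rangle$. Here $(Y,\mathcal O(1))=(\mathbb P^4,\mathcal O_{\mathbb P^4}(5))$. The lattice $N$ is generated by the $a_i$ and $\ell^\vee$, so $G^T$ is the group fixing all $y_i^5$ and $y_1\cdots y_5$. Thus $Y'=\mathbb P^4/H$ with $H=G^T/\langle J\rangle\cong(\mathbb Z/5)^3$. The invariant sections $y_i^5$ trivialize the bundle on the standard charts, so $X'=X/H$, as in [C1].

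## 7. Givental and Hori–Vafa

**The construction** [Gi], [HV], in the form used in [C1]. In Section 3, let $Y$ be smooth. Choose a basis $p_1,\dots,p_k$ of $H^2(Y,\mathbb Z)$, and write
$$[D_\rho]=\sum_jQ_{j\rho}\,p_j,\qquad [D_i]=\sum_jL_{ji}\,p_j .$$
Let $E\subset\mathbb C_w^{\Sigma_Y(1)}\times\mathbb C_v^r\times(\mathbb C^\times)_q^k$ be the closure of the locus where all coordinates are nonzero and
$$\prod_\rho w_\rho^{Q_{j\rho}}=q_j\prod_iv_i^{L_{ji}}\qquad(1\le j\le k). \tag{5}$$
The mirror is $E$, viewed as a family over the parameters $q$, with potential $W'=\pm\sum v_i-\sum w_\rho$. The sign is $+$ for Givental and $-$ for Hori–Vafa.

**Proof of $(*)$.** Index the variables by $R$, writing $z_{\hat u_\rho}=w_\rho$ and $z_{f_i}=v_i$. Let $\pi\colon\mathbb Z^R\to N$ send each basis vector to the corresponding element of $R$.

Dualizing (T4) shows that the $u_\rho$ generate $N_Y$, and that the rows of $Q$ form a basis of the relations among them. So $\pi$ is onto, and by (1) each relation among the $u_\rho$ extends uniquely to an element of $\ker\pi$. For the $j$-th row of $Q$, the coefficient of $f_i$ in this extension is $-\sum_\rho Q_{j\rho}h_i(u_\rho)=-L_{ji}$.

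Thus (5) says that $q_j=z^{\lambda_j}$ for a basis $\lambda_1,\dots,\lambda_k$ of $\ker\pi$. In particular the locus (5) is a graph over the $z$-torus. Hence $\mathbb C[E]$ is the subring of $\mathbb C[\mathbb Z^R]$ generated by the $z_u$ and the $q_j^{\pm1}$.

A splitting $\mathbb Z^R\cong N\oplus\ker\pi$ writes each $z_u$ as $\chi^u$ times a Laurent monomial in $q$. By Lemma (a),
$$\mathbb C[E]=\mathbb C[\mathbb NR][q^{\pm1}]=\mathbb C[K^\vee\cap N][q^{\pm1}]. \tag{6}$$
So $E=X'\times(\mathbb C^\times)^k$, where $X'$ is the affine toric variety of the cone $K$.

The characters occurring in $W'=\sum_{u\in R}\pm z_u$ are exactly the elements of $R$, so $\Xi'=R$. Finally, $R'$ consists of the primitive edge generators of $K=\operatorname{cone}(\Xi)$, and $\sum f_i$ equals $1$ on $\Xi$. The edge principle gives $R'\subseteq\Xi$. ∎

This completes the proof of the theorem.

## 8. The limits of the statement

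**8.1. Primitive generators in the BHK case.** The vector $a_i$ is divisible by $k$ in $N$ exactly when every invariant monomial has $x_i$-exponent divisible by $k$. Equivalently, $G$ contains the reflection multiplying $x_i$ alone by $e^{2\pi\sqrt{-1}/k}$. The same holds for $b_j$ and $G^T$.

If neither group contains a nontrivial reflection, for example if both lie in $SL_d$, then Section 5 proves the theorem with primitive generators.

Otherwise $\Xi$ or $\Xi'$ contains a nonprimitive vector. Statements (2) and (3) force $\Xi=R'$ and $\Xi'=R$, by linear independence of characters. So they fail with primitive generators. For instance, $P=(2)$ and $G=1$ give $\mathbf W=\gamma x^2$, whereas the primitive generator gives $cx$. Keeping the generators $a_i,b_j$ amounts to using stacky fans, as in [HL].

**8.2. The direction of (3).** We read "mirror partner" in [C1, Theorem 1.1] as the partner of the member producing $\Sigma_X$. This is the version stated in the Givental section of [C1]. The opposite reading is false: Givental's pair for $(\mathbb P^1,\mathcal O(2))$ has $|R'|=2$ and $|\Xi|=3$.

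**8.3. Hypotheses for Hori–Vafa.** In [C1] this case is deduced by identifying the Hori–Vafa space with Givental's, so it inherits smoothness and basepoint freeness.

Smoothness can be weakened to $\operatorname{Cl}Y$ being free, with $p_1,\dots,p_k$ a basis of $\operatorname{Cl}Y$. The first equality in (6) still holds, and by Lemma (a) the last ring in (6) is the normalization of $\mathbb C[E]$. So the theorem holds for the normalization of $E$.

Basepoint freeness cannot be dropped. Take the smooth surface with rays $(1,0)$, $(0,1)$, $(-1,-2)$, $(0,-1)$, and let $D$ be the sum of the divisors of the last two rays. The bundle $\mathcal O(D)$ has $|\Xi|=2$ and
$$R=\{(1,0,0),\ (0,1,0),\ (-1,-2,1),\ (0,-1,1),\ (0,0,1)\}.$$
The first three vectors form a basis of $N$ and generate the monoid $\mathbb NR$. The first equality in (6) does not use basepoint freeness, and it gives $X'=\mathbb A^3$. Hence $C(\Sigma_{X'})=\mathbb A^3$ cannot embed in $\Gamma=\mathbb A^2$.
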